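\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Blocking Light in Nonpositively Curved Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Main}{Theorem}
\newtheorem*{Known}{Theorem}
\newtheorem*{Def}{Definition}

\DeclareMathOperator{\Lk}{Lk}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We classify the compact, geodesically complete, nonpositively curved Riemannian polyhedra in which the light between any two points can be blocked by finitely many points. Lafont and Schmidt showed that compact quotients of Euclidean buildings have this property. We prove a converse: in dimension at least three, and in the absence of local cut points, finite blocking holds exactly for the quotients of Euclidean buildings with discrete holonomy. In dimension two it holds exactly for the piecewise Euclidean complexes with discrete holonomy. In all cases finite blocking implies uniform finite blocking.
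\end{abstract}

\maketitle

\section{Introduction}

In which spaces can every lamp be hidden from every observer by finitely many point obstacles? We answer this question for a class of nonpositively curved spaces that contains both Riemannian manifolds and quotients of buildings.

\begin{Def}[Riemannian Polyhedron]
A Riemannian polyhedron is a finite connected simplicial complex $X$ with a smooth Riemannian metric on each closed simplex, these metrics agreeing on common faces. It is nonpositively curved if the induced length metric is locally CAT(0).
\end{Def}

Geodesics are locally minimizing curves of unit speed, and $X$ is \emph{geodesically complete} if each of them extends to all of $\R$.

\begin{Def}[Finite Blocking Property]
A light ray from $x$ to $y$ is a geodesic from $x$ to $y$ whose interior avoids both points. The space $X$ has finite blocking if, for every pair $x,y$, some finite set meets the interior of every light ray from $x$ to $y$. The blocking is uniform if the sizes of these sets can be bounded independently of $x$ and $y$.
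\end{Def}

Compact flat manifolds have uniform finite blocking \cite{GuSc}, and it was conjectured in \cite{LaSc,BuGu} that no other closed Riemannian manifold has finite blocking. See \cite{BaGu} for surfaces of positive genus and \cite{GeKu} for generic metrics. Our starting point is the following pair of results from \cite{LaSc}, the first of which is also due to Burns and Gutkin \cite{BuGu}.

\begin{Known}[Lafont and Schmidt]
A closed nonpositively curved Riemannian manifold with finite blocking is flat. A compact quotient of a Euclidean building by a free, type preserving action has uniform finite blocking.
\end{Known}

The first statement is proved by showing that exponentially many geodesics cannot be blocked. The second shows that this reasoning fails once geodesics can branch. The closest earlier classification for singular spaces concerns translation surfaces \cite{LMW}, and its proof depends on the orbit closure theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM}.

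\begin{Known}[Leli\`evre, Monteil and Weiss]
A translation surface has finite blocking if and only if it is a branched translation cover of a flat torus.
\end{Known}

Let $n=\dim X$. The $n$-simplices are called \emph{chambers} and their $(n-1)$-faces \emph{walls}. A \emph{gallery} is a sequence of chambers in which consecutive terms are distinct and share a wall. The complex is \emph{normal} if every simplex lies in a chamber, and any two chambers containing it are joined by a gallery of chambers containing it.

When the simplices are Euclidean, a gallery can be laid out in $\R^n$, with consecutive chambers on opposite sides of their common wall. If the gallery starts and ends at a fixed chamber, the first and last copies of that chamber differ by an isometry of $\R^n$. These isometries form the \emph{holonomy group}.

\begin{Def}[Crystallographic Polyhedron]
A polyhedron is crystallographic if it is isometric to a normal piecewise Euclidean complex whose holonomy group is discrete.
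\end{Def}

Our main result is the following.

\begin{Main}\label{main}
Let $X$ be a geodesically complete, nonpositively curved Riemannian polyhedron of dimension $n\ge2$ without local cut points. The following are equivalent:
\begin{enumerate}
\item $X$ has finite blocking;
\item $X$ has uniform finite blocking;
\item $X$ is crystallographic and, if $n\ge3$, its universal cover is a Euclidean building.
\end{enumerate}
\end{Main}

Euclidean buildings are meant in the metric sense, as in \cite{ChLy}, so Euclidean spaces and metric trees are allowed as factors. Neither condition in (3) implies the other. The product of a circle and a square-tiled surface of genus two is crystallographic, but is not covered by a building. The product of a flat torus and a leafless metric graph having two cycles of incommensurable lengths is covered by a building, but is not crystallographic.

In particular, when $n\ge3$ finite blocking forces every geodesic of the universal cover to lie in an $n$-dimensional flat. So $\pi_1(X)$ cannot be word hyperbolic, and if $X$ is a topological manifold then its metric is smooth and flat. Square-tiled surfaces show that both conclusions fail for $n=2$.

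Local cut points are easily accounted for. Split each vertex of $X$ into one copy for each component of its link, and call the components of the resulting complex the \emph{pieces} of $X$. A piece is either an edge or a polyhedron of dimension at least two without local cut points.

\begin{Main}\label{general}
A geodesically complete, nonpositively curved Riemannian polyhedron has finite blocking if and only if each of its pieces of dimension at least two satisfies condition (3) of Theorem \ref{main}. In that case it has uniform finite blocking.
\end{Main}

The proof studies how blocking points move with the endpoints. Section 2 contains preliminaries. In section 3 we show that chambers are flat, and that over some open set of pairs the blockers divide all long regular geodesics in finitely many fixed ratios. In section 4 we use the spectral theory of the geodesic flow to deduce that the holonomy is discrete. In section 5 we show that light which bends at a face of positive dimension cannot be blocked. A theorem of Charney and Lytchak \cite{ChLy} then produces the building. Both piecewise smoothness and the sign of the curvature are used, and we make no claim about general CAT(0) spaces or about metrics with some positive curvature.

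\section{Regular Geodesics}

Throughout, $X$ is as in Theorem \ref{main}, $\tilde X$ is its universal cover, and $\Gamma=\pi_1(X)$. Geodesic completeness will be used only through the fact that every wall lies in at least two chambers. A wall lying in three or more is \emph{thick}.

We use the following standard facts (see \cite{BaBr,BrHa}). If $p$ lies in an open $d$-simplex $S$, the unit vectors at $p$ normal to $S$ form a piecewise spherical complex $\Lk_p$, whose length metric varies continuously with $p\in S$. The space of directions at $p$ is the spherical join of $\mathbb S^{d-1}$ and $\Lk_p$. If $\Lk_p$ is a graph, its cycles have length at least $2\pi$. Two geodesics meeting at angle $\pi$ form a geodesic.

A property is \emph{generic} if it holds on a residual set. We shall often use that, given countably many locally closed sets, a generic point is interior to each of those that contain it.

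Let $Z$ be the union of the chambers that can be reached by galleries from one fixed chamber, and let $Z^\circ$ be the union of their interiors. We shall see in section 5 that finite blocking forces $Z=X$.

\begin{Def}[Regular Geodesic]
A geodesic segment is regular if its endpoints lie in $Z^\circ$, it avoids the $(n-2)$-skeleton, and it crosses walls transversally.
\end{Def}

A regular geodesic is a Riemannian geodesic in each chamber, and the tangential part of its velocity is preserved at each wall. Thus, with the sequence of chambers fixed, its endpoint is a smooth function $\exp_x$ of its initial vector.

Let $c$ be regular of length $L$, with tangent vectors $u$ at its initial point $x$ and $w$ at its endpoint $y$. Let $A_c:u^\perp\to w^\perp$ be the derivative of the endpoint with respect to the initial direction. The CAT(0) inequality gives $|A_c\xi|\ge L|\xi|$. Hence regularity is an open condition on the endpoints in $\tilde X$, and $c$ depends smoothly on them. Since $u=-\nabla_xd$ and $w=\nabla_yd$, the map $A_c^{-1}$ is, up to sign, the mixed Hessian of the distance. In particular
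\[
\Theta(c)=|\det A_c|/L^{n-1}\ \ge\ 1
\]
is unchanged when $c$ is reversed.

\begin{Lem}\label{super}
If a point of $Z^\circ$ divides $c$ into $c_1$ and $c_2$, then $\Theta(c)\ge\Theta(c_1)\Theta(c_2)$.
\end{Lem}

\begin{proof}
Let $L_i$ be the length of $c_i$. Let $U_1,U_2$ be the Hessians at the dividing point of the distances to $x$ and $y$, restricted to the normal space of $c$. A variation through geodesics from $x$ that displaces the dividing point by a normal vector $J$ turns the tangent there by $U_1J$. To keep aiming at $y$ it would have to turn by $-U_2J$. Hence $A_c=A_{c_2}(U_1+U_2)A_{c_1}$. The CAT(0) inequality gives $U_i\ge1/L_i$, so $\det(U_1+U_2)\ge(L/(L_1L_2))^{n-1}$.
\end{proof}

We also need the Liouville measure of Ballmann and Brin \cite[\S3]{BaBr}. Choose a unit vector over $Z^\circ$ according to normalized Liouville measure and follow its geodesic. At each wall, continue into one of the other chambers, chosen uniformly and independently. Almost surely the geodesic is defined for all time, avoids the $(n-2)$-skeleton, and crosses walls transversally at a discrete set of times. At a wall lying in $k$ chambers, each outgoing vector is reached from $k-1$ incoming vectors, each with probability $1/(k-1)$. This Markov process is therefore stationary. Its law $\mu$ is a probability measure invariant under the geodesic flow $\phi_s$.

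\begin{Lem}\label{rec}
Let $W$ be a nonempty open set of pairs joined by a smooth family of regular geodesics.
\begin{enumerate}
\item For every $k$, some pair in $W$ is joined by a regular geodesic containing $k$ nonoverlapping members of the family.
\item $\liminf_{R\to\infty}\frac1R\int_0^R\mu\{c:(c(0),c(L))\in W\}\,dL>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $W=U\times V$. For a suitable $\ell$, the set $\mathcal A$ of geodesics whose restriction to $[0,\ell]$ belongs to the family has positive measure. Poincar\'e recurrence gives (1). The integrand in (2) is at least $\mu(\mathcal A\cap\phi_{\ell-L}\mathcal A)$. By the mean ergodic theorem, the averages of this quantity converge to a limit which is at least $\mu(\mathcal A)^2$.
\end{proof}

\section{Finite Blocking and Flatness}

\emph{From now until the end of Proposition \ref{straight}, we assume that $X$ has finite blocking.} If $x\ne y$, every geodesic from $x$ to $y$ contains a light ray from $x$ to $y$. So some finite subset of $X-\{x,y\}$ meets all these geodesics.

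Let $U,V\subset Z^\circ$ be small disjoint balls, identified with fixed lifts to $\tilde X$. The geodesics from $x\in U$ to $y\in V$ are the projections $c_\gamma(x,y)$ of the segments $[x,\gamma y]$, for $\gamma\in\Gamma$. We write $L_\gamma(x,y)$ for their lengths.

\begin{Lem}\label{list}
Every nonempty open subset of $U\times V$ contains an open ball $O$ with the following property. There are finitely many smooth maps $\beta_j$, each from $O$ to an open chamber or an open wall, such that $\beta_j(x,y)\ne x,y$ and every regular geodesic with endpoints $(x,y)\in O$ passes through some $\beta_j(x,y)$.
\end{Lem}

\begin{proof}
Consider the following functions of $(x,y)$:
\begin{enumerate}
\item[(a)] the $k$-th wall crossing of $c_\gamma$;
\item[(b)] the point $c_\gamma(qL_\gamma)$, where $q\in(0,1)$ is rational;
\item[(c)] the intersection point of the arcs $c_\gamma(IL_\gamma)$ and $c_{\gamma'}(I'L_{\gamma'})$, where $I,I'\subset(0,1)$ are closed intervals with rational endpoints.
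\end{enumerate}
Restrict each of them to those members of a countable base of $U\times V$ on which it is well defined, smooth, and different from $x$ and $y$. This gives a countable family $\mathcal B$ of maps.

We claim that at a generic pair, finitely many members of $\mathcal B$ block all regular geodesics. Let $b$ be a point of a finite blocking set which lies on a regular geodesic. If $b$ lies on a wall, it is the value of a map of type (a). Suppose next that $b\in Z^\circ$ and that all regular geodesics through $b$ are tangent to one line there. They then share an arc about $b$, and we may replace $b$ by the value of a map of type (b). Otherwise two short arcs as in (c) cross at $b$ at a nonzero angle. The condition that they meet is closed, so by genericity they meet for all nearby pairs. Their intersection point is then a smooth map of type (c). This proves the claim.

By the Baire category theorem, a single finite subfamily of $\mathcal B$ is defined on some ball $O$ and works on a dense subset of it. Regular geodesics persist and vary continuously when their endpoints move, so this subfamily works on all of $O$.
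\end{proof}

We say that $\beta_j$ \emph{stably blocks} the regular geodesic $c_\gamma(x,y)$ if some continuous lift of $\beta_j$ to $\tilde X$ takes a value in $[x',\gamma y']$ at every pair $(x',y')$ near $(x,y)$. At a generic pair in $O$, every regular geodesic is stably blocked by some $\beta_j$.

\begin{Lem}\label{deriv}
Let $(x,y)\in O$ be generic, and suppose that $\beta=\beta_j$ stably blocks infinitely many geodesics at $(x,y)$. Then $b=\beta(x,y)$ lies in $Z^\circ$, the derivatives $P=\partial_x\beta$ and $Q=\partial_y\beta$ are invertible, and these geodesics have infinitely many tangent lines at $b$.

Let $c$ be one of them, divided by $b$ into $c_1$ and $c_2$, with tangents $v$ at $b$ and $w$ at $y$. Then $Qw\in\R v$, and the map $w^\perp\to v^\perp$ induced by $Q$ is $A_{c_1}A_c^{-1}$. The same holds for $P$, with $c$ reversed.
\end{Lem}

\begin{proof}
Suppose that the terminal vectors of two regular geodesics satisfy $w_\gamma=\pm w_{\gamma'}$ at $(x,y)$. By genericity this holds nearby, so $\partial_xw_\gamma=\pm\partial_xw_{\gamma'}$. The left side is nonzero, and the right side has norm at most $1/L_{\gamma'}$. Thus, given $\gamma$, there are only finitely many possible $\gamma'$. It follows that the geodesics stably blocked by $\beta$ have infinitely many tangent lines at $y$.

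Suppose $Q\zeta=0$, and move $y$ with velocity $\zeta$. Then $b$ is stationary to first order, and hence so is the initial direction of every stably blocked geodesic. Since $A_c$ is invertible, $\zeta$ is tangent to each of these geodesics. Therefore $\zeta=0$. So $Q$ has rank $n$, and $\beta$ does not take values in a wall.

Finally, keep $x$ fixed and vary the initial direction of $c$ with velocity $\xi$. Then $y$ moves with velocity $A_c\xi$ modulo $w$, and $b$ moves with velocity $A_{c_1}\xi$ modulo $v$. This gives the description of $Q$, and hence the assertion about tangent lines at $b$. The argument for $P$ is symmetric.
\end{proof}

\begin{Prop}\label{flat}
Every regular geodesic has $\Theta=1$. Consequently the chambers of $Z$ are flat, and the union of any two adjacent chambers of $Z$ is locally isometric to $\R^n$ along their common open wall.
\end{Prop}

\begin{proof}
If not, some open set of pairs is joined by a family of regular geodesics with $\Theta\ge\theta>1$. Choose $O$ inside this set. By Lemmas \ref{super} and \ref{rec}(1), for each $k$ the pairs joined by a regular geodesic with $\Theta>k$ form an open dense subset of $O$. So at a generic pair, a single $\beta$ stably blocks a sequence of geodesics along which $\Theta\to\infty$.

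For each geodesic $c$ of this sequence, Lemma \ref{deriv} gives
\[
|\det A_c|\le\|Q^{-1}\|^{n-1}|\det A_{c_1}|.
\]
Thus $\Theta(c)\le C\,\Theta(c_1)$, and similarly $\Theta(c)\le C\,\Theta(c_2)$, with $C$ independent of $c$. By Lemma \ref{super}, $\Theta(c)^2\le C^2\Theta(c)$. This contradicts $\Theta\to\infty$.

Since all singular values of $A_c$ are at least $L$, it follows that $A_c/L$ is always an isometry. Hence the differential of $\exp_x$ is an isometry wherever the endpoint lies in $Z^\circ$. Let $p$ be a point of an open chamber, or of the open wall between two given chambers. Choose $x$ nearby, on the normal geodesic through $p$ in the second case. Then $\exp_x$ is the required isometric chart near $p$.
\end{proof}

\begin{Prop}\label{ratio}
After shrinking $O$ and discarding some of the maps $\beta_j$, the following holds. Each $\beta_j$ takes values in $Z^\circ$, and there are constants $t_j\in(0,1)$ such that every regular geodesic $c$ with endpoints $(x,y)\in O$ and sufficiently large length $L$ satisfies
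\[
c(t_jL)=\beta_j(x,y)\quad\text{for some }j.
\]
\end{Prop}

\begin{proof}
The number of geodesics stably blocked by $\beta_j$ is a lower semicontinuous function of $(x,y)$. If it is bounded on some open set, shrink $O$ to a small ball about a point where it attains its maximum on that set. Then $\beta_j$ stably blocks only finitely many of the families $c_\gamma$ anywhere in $O$, and we discard it. After finitely many such steps, each remaining map $\beta$ stably blocks infinitely many geodesics at a generic pair.

Let $c$ be one of these, with blocking point $c(tL)$ and tangent $v$ there. By Lemma \ref{deriv} and Proposition \ref{flat}, the maps induced by $Q$ and $P$ on the normal spaces are $t$ and $1-t$ times isometries. Taking adjoints,
\[
|Q^*\zeta|=t|\zeta|,\qquad |P^*\zeta|=(1-t)|\zeta|\qquad(\zeta\perp v).
\]
Hence the polynomial identity
\[
\big(|\zeta|^2-|P^*\zeta|^2-|Q^*\zeta|^2\big)^2=4\,|P^*\zeta|^2\,|Q^*\zeta|^2
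\]
holds on infinitely many hyperplanes, and therefore everywhere. Positive definite quadratic forms in $n\ge2$ variables are irreducible over $\R$. By unique factorization $|P^*\zeta|^2$ and $|Q^*\zeta|^2$ are proportional, and the identity then makes them proportional to $|\zeta|^2$. Thus $t=|\det Q|^{1/n}$ depends only on $(x,y)$.

By continuity, wherever $\beta$ stably blocks $c_\gamma$, the relevant lift $\tilde\beta$ satisfies
\[
d(x,\tilde\beta(x,y))=t(x,y)L_\gamma(x,y).
\]
The left side and $L_\gamma$ have local Lipschitz constants independent of $\gamma$. Letting $L_\gamma\to\infty$ at a generic pair gives $dt=0$ there. So $|\det Q|$, and with it $t$, is constant on $O$.

For all but finitely many $\gamma$, the conclusion now holds at a generic pair at which $c_\gamma$ is regular. By continuity it holds at every such pair.
\end{proof}

\section{Finite Blocking and Holonomy}

The chambers of $Z$ are now flat, although their faces may still be curved. For each chamber $\sigma$ of $Z$ choose an isometric immersion $\delta_\sigma:\sigma\to\R^n$. For adjacent chambers there is a unique isometry $g_{\sigma\sigma'}$ of $\R^n$ such that $\delta_\sigma$ and $g_{\sigma\sigma'}\delta_{\sigma'}$ together form a local isometry across the common open wall. We normalize so that $g_{\sigma\sigma'}=1$ along a spanning tree of the adjacency graph. The $g_{\sigma\sigma'}$ then generate the holonomy group $\Lambda$. A \emph{developed face} is a set $g\delta_\sigma(S)$, where $g\in\Lambda$ and $S$ is a face of $\sigma$.

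If three chambers share a wall, then $g_{\sigma\sigma'}g_{\sigma'\sigma''}g_{\sigma''\sigma}$ fixes its image pointwise and reverses its normal. So each developed thick wall lies in a \emph{mirror}, that is, in the fixed hyperplane of a reflection in $\Lambda$. Also, from almost every point, almost every direction gives a complete geodesic that develops to a line within a uniformly bounded distance of the orbit $\Lambda0$. So $\Lambda$ is cocompact.

The aim of this section is to show that $\Lambda$ is discrete. We use the principle that, on a flat space with singularities of codimension two, a function invariant along geodesics is also invariant across them. This principle is not new. For translation surfaces it follows from \cite{KMS}. For flat surfaces and functions with square integrable horizontal derivatives it is proved by Forni and Moll \cite{FoMo}, and it underlies the ergodicity and weak mixing theorems for irrational triangles in \cite{Op1,Op2}. For the related question of weak mixing in rational polygons, see \cite{ACF}. We need a version that applies to products in any dimension, so we give a proof.

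Let $N$ be a manifold with a finite smooth measure $m$, and with commuting, measure preserving vector fields $\partial_v$ depending linearly on $v\in\R^n$. The fields need not be complete. Write $p+v$ for the time one flow of $\partial_v$, and let $r(p)$ be the supremum of those $\varrho$ for which $p+v$ is defined whenever $|v|<\varrho$. Assume that
\begin{equation}\label{codim}
m\{r<\eps\}\le C\eps^2\qquad\text{for all }\eps>0.
\end{equation}
Dividing a bounded time interval into steps of length $\eps$ shows that each $\partial_v$ is complete almost everywhere. It therefore generates a unitary group on $L^2(N)$.

\begin{Lem}\label{tool}
Let $f$ be a bounded measurable function on $N\times\R^n$. Suppose that $f(\cdot,u)$ is invariant under the flow of $\partial_u$ for almost every $u$. Then for almost every $u$ it is invariant under the flows of all the $\partial_v$.
\end{Lem}

\begin{proof}
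We may assume that $f$ is real and $|f|\le1$. Fix $v\ne0$ and a bounded interval $I$. Let $u_0$ be independent of $v$, and put
\[
u_a=u_0+av,\qquad f_a=f(\cdot,u_a),\qquad D_a=\partial_{u_a},\qquad D=\partial_v.
\]
By Fubini's theorem it suffices to prove that $D\int_If_a\,da=0$ as a distribution, assuming that $f_a$ is $D_a$-invariant for almost every $a$.

We first construct a cutoff. For small $\eps$, let $r_a(p)$ be the supremum of those $\varrho\le1$ for which $p+su_a+s'v$ is defined whenever $|s|<\varrho/\eps$ and $|s'|<\varrho\eps$. This function is Lipschitz along the leaves tangent to $D_a$ and $D$, with $|D_ar_a|\le\eps$ and $|Dr_a|\le1/\eps$. If $r_a(p)<\varrho$, then for some integer $|k|\le\eps^{-2}$ the point $p+k\varrho\eps u_a$ is defined and has $r<C\varrho\eps$. So \eqref{codim} gives
\[
m\{r_a<\varrho\}\le C\varrho^2,
\]
uniformly in $\eps$ and in $a\in I$. For small $\eta$, let $\kappa(\varrho)$ equal $0$ for $\varrho\le\eta^2$, equal $1$ for $\varrho\ge\eta$, and be affine in $\log\varrho$ in between. Then
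\[
\int\kappa'(r_a)^2\,dm\le C/\log(1/\eta)=:\alpha^2.
\]

Put $\theta=\eta^2\eps/2$ and define
\[
g_a(p)=\kappa(r_a(p))\cdot\frac1{2\theta}\int_{-\theta}^{\theta}f_a(p+sv)\,ds,
\]
with $g_a=0$ where the first factor vanishes. The second factor is annihilated by $D_a$. Its $D$-derivative is $(f_a(p+\theta v)-f_a(p-\theta v))/2\theta$, whose $L^2$ norm is $o(1/\eps)$ because translations are continuous in $L^2$. Thus, with norms taken in $L^2(N\times I)$,
\begin{equation}\label{norms}
\|D_ag_a\|\le C\alpha\eps,\qquad\|Dg_a\|\le(C\alpha+o(1))/\eps
\end{equation}
as $\eps\to0$ with $\eta$ fixed.

Each $g_a$ is Lipschitz along almost every leaf, and vanishes unless the local action is defined on a planar disc of fixed radius. On such functions small translations commute, and the adjoint of a translation is its inverse. Taking limits of difference quotients gives $\la D_0g_a,Dg_b\ra=\la Dg_a,D_0g_b\ra$ in $L^2(N)$. Equivalently,
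\[
(a-b)\la Dg_a,Dg_b\ra=\la D_ag_a,Dg_b\ra-\la Dg_a,D_bg_b\ra.
\]
Divide by $a-b$ and integrate over the part of $I\times I$ where $|a-b|>\tau$. The truncated Hilbert transforms are uniformly bounded on $L^2$. Letting $\tau\to0$, we find that $G=\int_Ig_a\,da$ satisfies
\[
\|DG\|^2\le C\,\|D_ag_a\|\,\|Dg_a\|\le C\alpha(\alpha+o(1))
\]
by \eqref{norms}. On the other hand $\|G-\int_If_a\,da\|\le C\eta+o(1)$. Now let $\eps\to0$, and then $\eta\to0$.
\end{proof}

We apply the lemma to a space of frames over $Z$. Write $\bar g$ for the linear part of $g$, and let $H\subset O(n)$ be the closure of $\{\bar g:g\in\Lambda\}$. Give $F=Z^\circ\times H$ the normalized product of volume and Haar measure. At a point $(z,h)$ with $z\in\sigma$, put $\partial_v=(h\circ d\delta_\sigma)^{-1}v$.

For $u\ne0$ we define a Markov process $p_s$ on $F$. It moves along $\partial_u$, chooses chambers at random as in section 2, and replaces $h$ by $h\bar g_{\sigma\sigma'}$ on passing from $\sigma$ to $\sigma'$. If $u$ is a uniformly distributed unit vector, this is an extension by the compact group $H$ of the process with law $\mu$, and $u$ is constant in time. So for almost every $u$ the process is well defined and stationary. We denote its expectations by $\mathbb E_u$.

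To remove the branching, choose a cyclic order on the chambers at each wall. Take two copies $F_\pm$ of $F$. Along each open wall, glue the copy of $\sigma$ in $F_+$ to the copy in $F_-$ of its successor $\sigma'$, using $h\mapsto h\bar g_{\sigma\sigma'}$. We call the result an \emph{unfolding}. It is a manifold $N$ on which the $\partial_v$ are commuting, measure preserving vector fields. The $\eps$-neighborhood of the $(n-2)$-skeleton of $Z$ has volume $O(\eps^2)$, so \eqref{codim} holds for $N$, and also for the diagonal fields on $N\times N$. There are finitely many unfoldings, and any two adjacent chambers are glued in at least one of them.

\begin{Def}[Plane Wave]
A plane wave of frequency $\xi\in\R^n$ is a nonzero function $\varphi\in L^2(F)$ whose pullback to every unfolding satisfies $\partial_v\varphi=i\la\xi,v\ra\varphi$ for all $v$.
\end{Def}

\begin{Lem}\label{waves}
Plane waves of frequency zero are constant. If the frequencies of the plane waves span $\R^n$, then $\Lambda$ is discrete.
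\end{Lem}

\begin{proof}
Over a chamber $\sigma$, a plane wave has the form $a_\sigma(h)e^{i\la\xi,h\delta_\sigma(z)\ra}$. Matching across the walls of the spanning tree shows that $a_\sigma=a$ does not depend on $\sigma$. Matching across the other walls gives
\begin{equation}\label{cocycle}
a(h\bar g)=a(h)e^{i\la\xi,h\,g(0)\ra}\quad\text{for almost every }h,
\end{equation}
first for the generators $g$ and then for all $g\in\Lambda$. So $|a|$ is constant, and $a$ is constant if $\xi=0$.

Plane waves with different frequencies are orthogonal, so there are only countably many frequencies. For $k\in H$, the function $\varphi(z,k^{-1}h)$ is a plane wave of frequency $k\xi$. Thus each orbit $H\xi$ is countable, and hence finite. If the frequencies span $\R^n$, it follows that $H$ is finite. By \eqref{cocycle}, every translation $g\in\Lambda$ then satisfies $\la\xi,g(0)\ra\in2\pi\mathbb Z$ for all frequencies $\xi$. So $\Lambda$ is discrete.
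\end{proof}

\begin{Lem}\label{spectral}
For almost every $u$, the process $p_s$ is ergodic. If $g$ is a bounded real function on $F$ orthogonal to all plane waves, then for almost every $u$
\begin{equation}\label{wm}
\lim_{R\to\infty}\frac1R\int_0^R\big(\mathbb E_u[g(p_0)g(p_s)]\big)^2\,ds=0.
\end{equation}
\end{Lem}

\begin{proof}
A shift invariant function of a stationary Markov process is a function of its initial state. Every finite sequence of choices of chambers has positive probability, so such a function pulls back to a $\partial_u$-invariant function on each unfolding. The same holds for a pair of independent copies of the process, with $N\times N$ in place of $N$. By the mean ergodic theorem, the projection of a fixed bounded function onto the invariant functions depends measurably on $u$.

Apply Lemma \ref{tool} to the projections of a countable family of bounded functions which is dense in $L^2(F)$. For almost every $u$ they are annihilated by all $\partial_v$ on every unfolding, so they are constant by Lemma \ref{waves}. This proves ergodicity.

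Let $K_u(p,p')$ be the projection of $g(p)g(p')$ onto the invariant functions of two independent copies. It is a bounded symmetric kernel, and the limit in \eqref{wm} equals $\la K_ug,g\ra$. By Lemma \ref{tool}, for almost every $u$ the pullback of $K_u$ to each $N\times N$ is invariant under all the diagonal flows. The corresponding compact operator on $L^2(N)$ therefore commutes with the unitary groups generated by the $\partial_v$.

Let $E\subset L^2(F)$ be an eigenspace of $K_u$ with nonzero eigenvalue. It is finite dimensional, and its pullback to $N$ is invariant under these groups. So the $\partial_v$ act on $E$ as commuting skew-adjoint operators. They can be computed inside the chambers, so they do not depend on the unfolding. Diagonalizing them shows that $E$ is spanned by plane waves. Hence $K_ug=0$.
\end{proof}

\begin{Prop}\label{discrete}
The group $\Lambda$ is discrete.
\end{Prop}

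\begin{proof}
Suppose not. By Lemma \ref{waves}, some unit vector $e$ is orthogonal to all frequencies. For real $\psi\in C_c^\infty(F)$, the function $g=\partial_e\psi$ is then orthogonal to all plane waves.

We first claim that for $t\in(0,1)$, bounded real functions $f,f'$, and almost every $u$,
\begin{equation}\label{triple}
\lim_{R\to\infty}\frac1R\int_0^R\mathbb E_u[f(p_0)\,g(p_{tL})\,f'(p_L)]\,dL=0.
\end{equation}
This is an instance of Furstenberg's observation that three term averages are controlled by eigenfunctions \cite{Fu}. Put $a_L=g(p_{tL})f'(p_L)$. By ergodicity, the averages over $L$ of $\mathbb E_u[a_{L+s}a_L]$ converge to
\[
\mathbb E_u[g(p_0)g(p_{ts})]\cdot\mathbb E_u[f'(p_0)f'(p_s)].
\]
By \eqref{wm}, the averages over $s$ of the absolute value of this expression tend to zero. The van der Corput lemma now shows that the averages of $a_L$ tend to zero in $L^2$, which proves \eqref{triple}.

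Choose the set $O$ of Proposition \ref{ratio} to consist of pairs joined by a short segment in a chamber, and let $O'\subset O$ be a closed ball. Let $\mathcal G_j\subset F^3$ be the compact set of triples lying over
\[
\{(x,\beta_j(x,y),y):(x,y)\in O'\}.
\]
Let $\nu_{j,R}$ be the law of $(p_0,p_{t_jL},p_L)$, where $u\in\mathbb S^{n-1}$ and $L\in[0,R]$ are uniformly distributed. By Lemma \ref{rec}(2) and Proposition \ref{ratio}, there are an index $j$ and a sequence $R\to\infty$ along which $\nu_{j,R}(\mathcal G_j)$ is bounded away from zero. These measures have fixed marginals, so a subsequence converges weakly to a probability measure $\nu$. Since $\mathcal G_j$ is compact, $\nu(\mathcal G_j)>0$.

By \eqref{triple}, $\nu$ annihilates $f\otimes\partial_e\psi\otimes f'$ for all test functions $f,\psi,f'$. So $\nu$ is invariant under the local flow of $\partial_e$ in the middle variable. After flowing $\mathcal G_j$ for a small time $s>0$, the middle point lies at distance exactly $s$ from $\beta_j(x,y)$. We obtain infinitely many disjoint sets of the same positive measure, a contradiction.
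\end{proof}

By Bieberbach's theorem, the translations in $\Lambda$ form a lattice $T\subset\R^n$ of finite index. The developed faces form a locally finite family.

\section{Finite Blocking and Buildings}

So far only regular geodesics have been used. We now consider light that bends at a face $S$. The outgoing beam spreads differently along $S$ and around $S$, and we show that this is incompatible with blocking.

\begin{Prop}\label{bend}
Let $S$ be an open face of $Z$ of dimension $d$, where $1\le d\le n-2$, and let $p\in S$. In the length metric of $\Lk_p$, every direction pointing into $Z$ is within distance $\pi$ of every other direction.
\end{Prop}

\begin{proof}
Suppose that $\xi$ points into $Z$ and has distance greater than $\pi$, possibly infinite, from $\xi'$. After a perturbation, $\xi$ points into the interior of a chamber $\sigma$ of $Z$, and $\xi'$ points into the interior of a maximal simplex $\sigma'$ of $X$. Near $p$ we identify $\sigma$ with its image under $\delta_\sigma$.

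\emph{The beam.} Let $y\in\sigma'$ lie at a small distance $a$ from $p$ in the direction $\xi'$. For $q\in S$ near $p$, the Riemannian geodesic $[y,q]$ lies in the interior of $\sigma'$ except at $q$. Let $\ell(q)$ be its length. When $u=\xi$, the function $\ell(q)-\la u,q\ra$ on $S$ has a critical point at $p$, with Hessian $a^{-1}I+O(1)$. This is positive definite for small $a$. So for unit vectors $u$ in a small cap $\mathcal D$ about $\xi$, there is a nondegenerate minimum $q(u)$ depending smoothly on $u$.

At $q(u)$, the vector $u$ and the direction to $y$ have opposite components along $S$. Their normal directions are at distance greater than $\pi$ in the link. So they make an angle $\pi$, and $[y,q(u)]$ continues as a geodesic along the ray
\[
\Phi(u,s)=q(u)+su,\qquad s>0.
\]
The derivative $dq$ is orthogonal projection onto $T_qS$ followed by the inverse Hessian. Hence, modulo $u$,
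\[
\partial_u\Phi=sI+B_u\quad\text{on }u^\perp,
\]
where $B_u$ is symmetric and nonnegative. Since $u\notin T_qS$, the rank of $B_u$ is $d$. In particular $B_u$ is neither zero nor invertible, and $\Phi$ is a local diffeomorphism.

\emph{Geodesics in the beam.} Let $x$ range over a ball in $\R^n$. Let $\lambda$ range over the long vectors of $T$ with direction in a smaller cap $\mathcal D'$. By the contraction principle, the equation $\Phi(u,L)=x+\lambda$ has a unique solution $(u_\lambda(x),L_\lambda(x))$. Each $u_\lambda$ is a submersion, and $u_\lambda(x)-\lambda/|\lambda|\to0$ as $|\lambda|\to\infty$. So for each $x$ the vectors $u_\lambda(x)$ are dense in $\mathcal D'$. Let $I_\lambda(x)$ be the segment from $q(u_\lambda(x))$ to $x+\lambda$.

By a dimension count and Sard's theorem, the directions $u$ whose ray meets a developed $(n-2)$-face, or is tangent to a developed wall, form a $\sigma$-compact null set. This set is meager. Fix a generic $x$. Then no $u_\lambda(x)$ is such a direction, and $x$ lies on no developed wall. Choosing any next chamber at each wall, we can follow $I_\lambda(x)$ in $Z$. Together with $[y,q(u_\lambda(x))]$, this gives a geodesic from $y$ to one of the finitely many points of $Z^\circ$ that develop into $\Lambda x$. For generic $x$ none of these points is $y$. So a finite subset of $X-\{y\}$ meets the interiors of all these geodesics.

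Distinct segments $[y,q]$ meet only at $y$. Blockers on them therefore account only for directions in finitely many fibers of $u\mapsto q(u)$, and these fibers are nowhere dense because $d\ge1$. For every other $\lambda$, the interior of $I_\lambda(x)$ meets a fixed finite union of cosets of $T$. Hence there are a point $b\in\R^n$, a set $\mathcal L$ of indices, and vectors $\tau_\lambda\in T$ with the following properties. For $\lambda\in\mathcal L$ the point $b$ is interior to $I_\lambda(x)-\tau_\lambda$, and the directions $u_\lambda(x)$, $\lambda\in\mathcal L$, are dense in some open set.

\emph{Moving the blocker.} The condition that three given $T$-translates of segments $I_\lambda(x)$ have a common point is closed in $x$. By genericity, each such condition that holds at $x$ also holds nearby. Choose two indices in $\mathcal L$ with different directions. For $x'$ near $x$, their translated segments meet at a point $\beta(x')$ depending smoothly on $x'$. For every $\lambda\in\mathcal L$, we then have $\beta(x')\in I_\lambda(x')-\tau_\lambda$ for all $x'$ sufficiently near $x$.

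Let $P=d\beta(x)$, fix $\lambda\in\mathcal L$, and write $u=u_\lambda(x)$, $L=L_\lambda(x)$ and $b+\tau_\lambda=\Phi(u,s)$, where $0<s<L$. Differentiating shows that $Pu\in\R u$ and that $P$ induces the map $(sI+B_u)(LI+B_u)^{-1}$ on $u^\perp$. The eigendirections of $P$ are thus dense in an open set, so $P=tI$ for some $t$. Therefore
\[
sI+B_u=t(LI+B_u).
\]
Since $B_u$ has a kernel, $s=tL$. Since $B_u\ne0$, it follows that $t=1$. This contradicts $s<L$.
\end{proof}

\begin{Cor}\label{normal}
We have $X=Z$, and $X$ is normal. If $n\ge3$, the link at every point of an open $(n-2)$-face has diameter $\pi$.
\end{Cor}

\begin{proof}
Every face of $Z$ of dimension at most $n-2$ has connected link in $X$. This holds for vertices because $X$ has no local cut points, and for the other faces by Proposition \ref{bend}.

We show by downward induction on the dimension of a face $S$ of $Z$ that the maximal simplices containing $S$ are chambers, joined by galleries around $S$. This is clear in dimensions $n$ and $n-1$. Otherwise, connectedness of the link joins any of them to a chamber of $Z$ by a chain of maximal simplices in which consecutive terms share a face strictly containing $S$. The induction hypothesis applies to these faces in turn. Since $X$ is connected, it follows that $X=Z$ is normal.

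If $n\ge3$, the link at a point of an open $(n-2)$-face now has diameter at most $\pi$ by Proposition \ref{bend}. It is a graph without leaves whose cycles have length at least $2\pi$, so its diameter is exactly $\pi$.
\end{proof}

The faces of the given triangulation may be curved, as happens for a smoothly triangulated flat torus. We next replace them by straight ones.

\begin{Prop}\label{straight}
The polyhedron $X$ is crystallographic.
\end{Prop}

\begin{proof}
Since $X$ is normal, the maps $\delta_\sigma$ define a continuous, finite-to-one map $\rho:X\to\R^n/\Lambda$. Choose a $\Lambda$-invariant linear triangulation $\mathcal T$ of $\R^n$ in which any element of $\Lambda$ preserving a simplex fixes it pointwise. Mirrors are then subcomplexes. If $n=2$, include the developed vertices among the vertices of $\mathcal T$. Let $E$ be the union of the developed faces of dimension at most $n-3$.

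Suppose that $p\in X$ does not lie over $E\cup\mathcal T^{(n-2)}$. We claim that $p$ has a neighborhood which is either a Euclidean ball, or a \emph{book} of at least three Euclidean half-balls glued along their flat faces, with this common face lying over a mirror. In open chambers and open walls this follows from Proposition \ref{flat} and the fact that thick walls develop into mirrors.

The remaining case is that $p$ lies in an open $(n-2)$-face and $n\ge3$. The branch points of $\Lk_p$ correspond to thick walls. If two of them were joined by an unbranched arc of length less than $\pi$, then $p$ would lie over two distinct mirrors, and so over $\mathcal T^{(n-2)}$. Since $\Lk_p$ has diameter $\pi$ and no cycle shorter than $2\pi$, it is therefore a circle of length $2\pi$, or a union of at least three arcs of length $\pi$ with the same two endpoints. In the first case the chambers around $p$ develop onto a ball. In the second, the chambers along each arc develop onto a half-ball, bounded by a mirror containing both thick walls. These developments are injective near $p$, because they are piecewise smooth and their tangent maps at $p$ are isometric embeddings. This proves the claim.

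Let $\tau$ be an open $n$-simplex of $\mathcal T$, taking one from each $\Lambda$-orbit. Over $\tau-E$, the map $\rho$ is a proper local isometry. As $E$ has codimension at least three, $\tau-E$ is simply connected. So its preimage consists of finitely many copies of it. If $\tau'$ is an open $(n-1)$-simplex of $\mathcal T$, the balls and books over $\tau'-E$ prescribe how these copies are joined. The prescription is locally constant, and hence constant, since $\tau'-E$ is connected.

Glue closed copies of the simplices $\tau$ along their walls in the same way. After subdivision, this gives a normal piecewise Euclidean complex $X'$ with holonomy contained in $\Lambda$. The natural map $X'\to X$ is a bijective local isometry once the points over $E\cup\mathcal T^{(n-2)}$ are removed. The removed sets lie in finitely many smooth submanifolds of codimension at least two in each chamber. Since both complexes are normal, curves can be moved off these sets with an arbitrarily small increase in length. So $X'\to X$ is an isometry.
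\end{proof}

To recognize the building we use the following theorem from \cite{ChLy}.

\begin{Thm}[Charney and Lytchak]\label{CL}
Let $Y$ be a CAT(0) piecewise Euclidean complex of dimension $n\ge2$ with finitely many shapes of cells. Suppose that every $(n-1)$-cell lies in at least two $n$-cells, that links of dimension at least one are connected, and that links of dimension one have diameter $\pi$. Then $Y$ is a metric Euclidean building.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Assume (1). By Proposition \ref{straight}, $X$ is crystallographic, and we may take its simplices to be Euclidean. If $n\ge3$, Corollary \ref{normal}, applied to this triangulation, shows that $\tilde X$ satisfies the hypotheses of Theorem \ref{CL}. This proves (3).

To see that (3) implies (2) we use midpoints, as in \cite{GuSc,LaSc}. The holonomy group $\Lambda$ is discrete by assumption and cocompact by the remark at the start of section 4. Let $T$ be its translation lattice, and call $\rho(z)\in\R^n/\Lambda$ the \emph{type} of $z\in X$. There is a uniform bound $K$ on the number of points of any one type.

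Let $\mathcal R\subset(\R^n/\Lambda)^3$ be the image of the compact set
\[
\{(a,m,b)\in(\R^n/T)^3:a+b=2m\}.
\]
Given the first and last entries of a triple in $\mathcal R$, there are at most $2^n[\Lambda:T]$ possibilities for the middle entry. If a geodesic develops to a straight segment, the types of its initial point, midpoint and endpoint form a triple in $\mathcal R$.

Suppose $n\ge3$. Every geodesic segment of $\tilde X$ lies in an apartment, which is an isometric copy of $\R^n$. Within the apartment, it is a limit of segments that avoid the $(n-2)$-skeleton and end in open chambers. These are regular, so they develop to straight segments. Since $\mathcal R$ is closed, every geodesic gives a triple in $\mathcal R$. Thus the geodesics between two given points have at most $2^n[\Lambda:T]K$ midpoints, and these block them.

If $n=2$, a geodesic with no vertex in its interior either lies in an edge or crosses edges transversally. In both cases it develops to a straight segment. So it suffices to add the vertices of $X$ to the same set of possible midpoints.
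\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Each piece is nonpositively curved, and its geodesics map to geodesics of $X$. Adding $x$ and $y$ to a blocking set for $(x,y)$ gives a finite set that meets the interior of every geodesic from $x$ to $y$. Pulling such sets back shows that finite blocking passes from $X$ to its pieces. In a piece of dimension at least two, every wall lies in at least two chambers, since otherwise a geodesic normal to it could not be extended in $X$. This is the only consequence of geodesic completeness used above, so Theorem \ref{main} applies to these pieces.

Conversely, suppose that the pieces of dimension at least two satisfy (3). Then all pieces have uniform finite blocking, the case of an edge being trivial. A geodesic of $X$ with no vertex in its interior comes from a single piece. So the vertices of $X$, together with blocking sets for the boundedly many pairs of preimages of $x$ and $y$ in the pieces, block all light from $x$ to $y$.
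\end{proof}

\end{document}
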